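\documentclass{article}

\usepackage[totalwidth=450pt,totalheight=640pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\OBDD}{\mathcal{OBDD}}
\newcommand{\SDDc}{\mathcal{SDD}_c}
\newcommand{\bin}{\mathrm{bin}}

\begin{document}

\title{A Masked Multiplexer Separates Compressed SDDs from OBDDs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bova \cite{Bova16} showed that some boolean functions of $n$ variables have
compressed sentential decision diagrams (SDDs) of size $O(n^3)$ but need ordered
binary decision diagrams (OBDDs) of size $2^{\Omega(n)}$. His proof rests on
Bryant's lower bound for the hidden weighted bit function.

We give a short proof from the definitions. It uses a multiplexer in which a mask
selects the data bits that serve as the address. Given any variable ordering, we
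select the bits that come last, and an OBDD must then remember all the others.
The proof also lowers the SDD size to $O(n^2\log n)$.
\end{abstract}

\section{Introduction}

Knowledge compilation looks for representations of boolean functions that are
small and yet easy to query and to combine \cite{DarwicheM02}. \emph{Ordered binary
decision diagrams (OBDDs)}, which branch on one variable at a time, are the classical
choice. Darwiche's \emph{sentential decision diagrams (SDDs)} \cite{Darwiche11} may
branch on a partition of the assignments to many variables, and their
\emph{compressed} form is canonical, as reduced OBDDs are.

Razgon \cite{Razgon14} showed that this freedom can save a quasipolynomial factor in
size, and Bova \cite{Bova16} that it can save an exponential one. Bollig and Buttkus
\cite{BolligB19} later found small SDDs, not required to be compressed, for further
storage access functions.

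Bova's proof starts from the hidden weighted bit function, which returns
$x_{x_1+\cdots+x_n}$, and imports its OBDD lower bound from Bryant \cite{Bryant91}.
That bound takes work because every variable is both data and address. The variables
read first shift the address, and those read last can move it only within a window.
One has to find a window containing many of the early variables, and then count
assignments of a suitable fixed weight.

\paragraph{Contribution.} We remove this difficulty by letting the input say which
variables form the address. Each of $m$ data bits gets a mask bit, and the marked
data bits spell an address in binary. The separation (Theorem~\ref{th:main}) then
comes from two remarks.
\begin{itemize}
\item Checking that the address is a \emph{given} number only requires counting the
digits matched so far. An SDD can branch on all these checks at once
(Lemma~\ref{lemma:sdd}).
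\item The mask can be chosen \emph{after} the variable ordering. If it marks the last
$\log_2 m$ data bits, an OBDD reads all the other data bits before it learns which one
is wanted (Lemma~\ref{lemma:obdd}).
\end{itemize}
No outside result is used. The one general fact we need, that OBDD size counts
subfunctions, is standard and is proved below.

The shape of our SDD, a single decision with OBDDs as primes and distinct literals as
subs, is Bova's. Using extra input bits to defeat every ordering is also an old device.
Lipton and Sedgewick \cite{LiptonS81} applied it to equality testing in VLSI, and
Ablayev and Karpinski \cite{AblayevK96} to OBDDs; see also the reordering method of
\cite{KhadievKK22}. Our function is a relative of indirect storage access
\cite{BreitbartHR95}, where the address is a selected block of consecutive data bits
and the usual argument gives only $2^{\Omega(n/\log n)}$. What we add is the
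observation that masking the address makes both sides of the separation immediate, with
a linear exponent.

\paragraph{Organization.} Section~\ref{sect:back} fixes the definitions and states
Bova's theorem. Section~\ref{sect:main} gives the new proof, and
Section~\ref{sect:disc} compares the two.

\section{Background}\label{sect:back}

We follow the conventions of \cite{Bova16}: diagrams are circuits, subcircuits may be
shared, and \emph{size} is the number of wires. We write $[\varphi]$ for the boolean
function that is $1$ exactly when the condition $\varphi$ holds.

\paragraph{SDDs and OBDDs.} A \emph{vtree} is a full ordered binary tree whose leaves
are distinct variables. An \emph{SDD respecting a vtree $T$} is a constant, a literal
on a variable of $T$, or a \emph{decision}
\[
\bigvee_{i=1}^r P_i\wedge S_i \qquad (r\ge 2)
\]
such that, for some internal node $v$ of $T$:
\begin{description}
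\item[(S1)] the \emph{primes} $P_i$ are SDDs respecting the left subtree of $v$, and
the \emph{subs} $S_i$ are SDDs respecting its right subtree;
\item[(S2)] every prime is satisfiable, and every assignment satisfies exactly one
prime.
\end{description}
The SDD is \emph{compressed} if in each of its decisions the subs are pairwise
inequivalent.

An ordering $\sigma=z_1<\cdots<z_n$ determines the \emph{right-linear} vtree, which has
these leaves from left to right and in which all left children are leaves. An
\emph{OBDD respecting $\sigma$} is a compressed SDD respecting this vtree. Its
decisions therefore have the form $(\neg z\wedge S_0)\vee(z\wedge S_1)$, where $S_0$
and $S_1$ are inequivalent OBDDs on the variables after $z$. Each decision costs six
wires.

We write $\SDDc(f)$, $\OBDD(f)$ and $\OBDD_\sigma(f)$ for the least size of,
respectively, a compressed SDD, an OBDD, and an OBDD respecting $\sigma$ that
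computes $f$.

\paragraph{Subfunctions.} A \emph{$\sigma$-subfunction} of $f$ is a function obtained
from $f$ by assigning constants to a prefix $z_1,\ldots,z_t$ of $\sigma$, where
$0\le t\le n$. We regard them all as functions of $z_1,\ldots,z_n$. The following is
the familiar description of reduced OBDDs \cite{SielingW93}, with size measured in
wires.

\begin{fact}\label{fact:sub}
If $f$ has $N$ distinct $\sigma$-subfunctions, then $N-3\le\OBDD_\sigma(f)\le 6N$.
\end{fact}
\begin{proof}
In an OBDD for $f$, each nonconstant $\sigma$-subfunction is computed at the gate
reached by following the decisions on the assigned prefix. So there are at least $N-2$
gates, and at least $N-3$ wires.

Conversely, let $g$ be a $\sigma$-subfunction other than a constant or a literal, and
let $z$ be the first variable on which it depends. Then $g|_{z=0}$ and $g|_{z=1}$ are
distinct $\sigma$-subfunctions that depend only on later variables, and one decision
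computes $g$ from them. Doing this for every such $g$ gives an OBDD for $f$.
\end{proof}

\paragraph{The Known Separation.} The result we reprove is the main theorem of
\cite{Bova16}.

\begin{theorem}[Bova]\label{th:bova}
For infinitely many $n$ there is a boolean function $f$ of $n$ variables with
$\SDDc(f)=O(n^3)$ and $\OBDD(f)=2^{\Omega(n)}$.
\end{theorem}

\section{Exponential Separation}\label{sect:main}

\paragraph{Masked Multiplexer.} Let $k\ge1$ and $m=2^k$. For $0\le j<m$, let $\bin(j)$
be the $k$-digit binary representation of $j$. Our variables are $w_i,x_i,y_i$ for
$0\le i<m$.

Call $x_i$ \emph{marked} if $w_i=1$. List the values of the marked variables by
increasing index, and append zeros if there are fewer than $k$. The first $k$ bits of
the list are $\bin(a)$ for a unique number $a=a(w,x)$, the \emph{address}. The
\emph{masked multiplexer} is
\[
F_m(w,x,y)=[\,x_a=y_a\,].
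\]
For example, if $m=4$, $w=0101$ and $x=0110$, then the marked bits are $x_1x_3=10$.
The address is $2$, and $F_4$ tests whether $x_2=y_2$.

\paragraph{Compressed SDDs vs OBDDs.} For the upper bound we branch on the address and
on the bit stored there.

\begin{lemma}\label{lemma:sdd}
$\SDDc(F_m)=O(m^2\log m)$.
\end{lemma}
\begin{proof}
Put $P_{j,b}=[\,a=j\text{ and }x_j=b\,]$ for $0\le j<m$ and $b\in\{0,1\}$. Then
\begin{equation}\label{eq:dec}
F_m=\bigvee_{j,b}P_{j,b}(w,x)\wedge[\,y_j=b\,].
\end{equation}
Every assignment satisfies exactly one $P_{j,b}$. Each $P_{j,b}$ is satisfiable: mark
exactly $k$ of the $m-1$ variables $x_i$ with $i\ne j$, write $\bin(j)$ on them, and set
$x_j=b$. The subs $[\,y_j=b\,]$ are $2m$ distinct literals. Now implement the primes by
OBDDs respecting
\[
\sigma=w_0<x_0<w_1<x_1<\cdots<w_{m-1}<x_{m-1}.
\]
This makes (\ref{eq:dec}) a compressed SDD. Its vtree has the right-linear vtree of
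$\sigma$ on the left of the root, and any vtree for the $y_i$ on the right.

To bound the size of $P_{j,b}$, assign a prefix of $\sigma$ of a given length. If this
sets $x_j\ne b$, or if one of the first $k$ marked bits differs from the corresponding
digit of $\bin(j)$, the subfunction is $0$. Otherwise it remains to match the rest of
$\bin(j)$, and to check $x_j=b$ if $x_j$ lies beyond the prefix. This subfunction is
determined by the number of digits already matched, between $0$ and $k$, and by the
last mask bit assigned, if any. So each of the $2m+1$ lengths gives at most $2(k+1)$
nonzero subfunctions, and $\OBDD_\sigma(P_{j,b})=O(mk)$ by Fact~\ref{fact:sub}. The
$2m$ primes and the $6m$ wires of the decision (\ref{eq:dec}) have total size
$O(m^2k)$.
\end{proof}

For the lower bound we put the address last.

\begin{lemma}\label{lemma:obdd}
$\OBDD(F_m)\ge 2^{m-k}-3$.
\end{lemma}
\begin{proof}
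Cut an arbitrary ordering $\rho$ so that exactly $k$ of the $x_i$ lie after the cut.
Fix $w$ to mark exactly these $k$ variables, and fix every $y_i$ to $1$. Each
assignment $\alpha$ to the $m-k$ unmarked $x_j$, together with the fixed values before
the cut, gives a $\rho$-subfunction of $F_m$. This subfunction determines $\alpha$: for
unmarked $x_j$, it returns $\alpha(x_j)$ when we supply the fixed values after the cut
and write $\bin(j)$ on the marked variables. So there are at least $2^{m-k}$ distinct
$\rho$-subfunctions, and Fact~\ref{fact:sub} applies.
\end{proof}

Theorem~\ref{th:bova} follows, in a sharper form.

\begin{theorem}\label{th:main}
For infinitely many $n$ there is a boolean function $f$ of $n$ variables with
$\SDDc(f)=O(n^2\log n)$ and $\OBDD(f)=\Omega(2^{n/3}/n)$.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lemma:sdd} and~\ref{lemma:obdd} to $F_m$, which has $n=3m$ variables.
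\end{proof}

\section{Discussion}\label{sect:disc}

In \cite{Bova16}, the upper bound combines OBDDs for symmetric functions with the
product bound for conjunctions of OBDDs. The lower bound combines closure of OBDDs
under conditioning with Bryant's theorem. Here each bound is one count of subfunctions.
The main saving is Lemma~\ref{lemma:obdd}, which replaces both Bryant's theorem and the
reduction to it. Once the mask is fixed, the early data bits have no effect on the
address and the late ones can produce every address, so there is no window to choose
and no weight to control.

Restricting the arity to $3\cdot 2^k$ loses nothing. For any $n\ge6$, take the largest
power of two $m\le n/3$ and pad $F_m$ with variables that it ignores. Since $m>n/6$,
the bounds $O(n^2\log n)$ and $2^{\Omega(n)}$ hold for all large $n$.

On the way to Theorem~\ref{th:bova}, Bova also shows that the hidden weighted bit
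function itself has uncompressed SDDs of cubic size. Our proof bypasses that function
and says nothing about it.

\paragraph{Questions.} We have not tried to share gates between the primes in
(\ref{eq:dec}). Since a circuit of size $s$ reads at most $s+1$ variables, the best one
can hope for alongside OBDD size $2^{\Omega(n)}$ is compressed SDD size linear in $n$.
Can this be reached by an equally elementary argument?

\end{document}
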